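\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lin}{\mathcal{L}}
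\newcommand{\f}[1]{{\boldsymbol{#1}}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\di}{div}

\title{A short existence proof for energy-variational solutions to hyperbolic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eiter and Lasarzik on the existence of
energy-variational solutions to hyperbolic conservation laws.
Keeping the auxiliary entropy constant turns the definition into a system of convex
inequalities on one compact set of trajectories.
For each test function we write down a suitable trajectory,
and a single separation argument then yields a solution.
No approximate solutions are constructed.
We also clarify a closedness property of the state space
on which both the original proof and the present one rely.
\end{abstract}

\tableofcontents

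\section{Introduction}

Many models of continuum physics are systems of conservation laws endowed with a convex
entropy~\cite{Dafermos}. In several space dimensions, no general theory provides global weak
solutions to such systems, and one often works with relaxed formulations.
This article concerns the existence theory for one of them.

We study the initial-value problem
\begin{subequations}\label{eq:cl}
\begin{alignat}{2}
\partial_t\f U+\di\f F(\f U)&=\f 0&&\quad\text{in }\T\times(0,T),\\
\f U(\cdot,0)&=\f U_0&&\quad\text{in }\T
\end{alignat}
\end{subequations}
on the torus $\T=\R^d/\mathbb Z^d$, where $T\in(0,\infty)$, the state $\f U$ takes values
in $\R^m$, and $\f F\colon\R^m\to\R^{m\times d}$ is the flux.
Smooth solutions are supposed to conserve the total entropy
$\E(\f U)=\int_\T\eta(\f U)\de\f x$ associated with a strictly convex function $\eta$.

For the incompressible Euler equations, classical relaxations are the measure-valued
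solutions of DiPerna and Majda~\cite{DM} and the dissipative solutions of
Lions~\cite[Sec.~4.4]{Lions}.
Eiter and Lasarzik~\cite{EL} introduced energy-variational solutions to~\eqref{eq:cl}.
These consist of the state $\f U$ and an auxiliary entropy $E\geq\E(\f U)$, and the defect
$E-\E(\f U)$ bounds the error in the weak formulation.
The main theorem of~\cite{EL} asserts their global existence, with applications to ideal
magnetohydrodynamics and to the incompressible and compressible Euler equations.
Its proof solves a saddle-point problem in every step of a time discretization and then lets
the step size tend to zero.
The extensions to abstract evolution equations in~\cite{ALR,ELS} follow the same strategy,
while Galerkin approximations were used for incompressible fluids in~\cite{Lasarzik}.

The idea of our proof is as follows. We fix $E\equiv E_0\coloneqq\E(\f U_0)$ and look for a
trajectory in the set $\B$ of states with entropy at most $E_0$.
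The conditions on $\f U$ are then convex inequalities on a compact convex set.
By a separation argument, it suffices to make the weak form
\begin{equation}\label{eq:L}
\Lin(\f U,\Psi)\coloneqq\langle\f U_0,\Psi(0)\rangle
+\int_0^T\!\!\int_\T\f U\cdot\partial_t\Psi+\f F(\f U):\nabla\Psi\de\f x\de t
\end{equation}
non-positive, up to an arbitrarily small error, for \emph{one} test function $\Psi$ with
$\Psi(T)=0$ at a time. The trajectory is allowed to depend on $\Psi$,
and we let $\f U(t)$ maximize $\langle\cdot,\Psi(t)\rangle$ over $\B$.
Formally, $D\eta(\f U(t))$ is then a multiple of $\Psi(t)$, so that the flux term vanishes by
the entropy structure. Moreover, $\langle\f U,\partial_t\Psi\rangle$ is the time derivative
of the maximal value, whence
\[
\Lin(\f U,\Psi)=\langle\f U_0,\Psi(0)\rangle-\max_{\f V\in\B}\langle\f V,\Psi(0)\rangle\leq0 .
\]
A telescoping sum makes this computation rigorous.
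We thus need no discrete evolution problem, no interpolation of iterates,
no compactness in $\mathrm{BV}$ and no convergence analysis of a scheme.
In return, the argument does not provide an algorithm.

Two ingredients are taken from~\cite[proof of Thm.~3.12]{EL}, where they are applied within a
single time step: the use of a min-max principle, and the comparison with states
$D\eta^*(\alpha\Psi)$, where $\alpha$ is adjusted to the entropy level.
The separation lemma is due to Fan~\cite{Fan}; see also~\cite{FGH}.
Convex duality on the whole space-time domain was applied to conservation laws by
Brenier~\cite{BrenierEuler,BrenierCL} and Vorotnikov~\cite{Vorotnikov},
and min-max arguments on spaces of paths occur in the work of Ghoussoub and
Moameni~\cite{GM}. Relaxed solutions with a constant total energy are familiar for the Euler
equations, see~\cite{Feireisl,Admissible} for instance.
The new point here is the explicit choice of trajectory described above,
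which allows one application of Fan's lemma to replace the entire scheme.

One aspect of the setting needs care.
Both the proof in~\cite{EL} and ours use that the entropy sublevel sets of the state space are
closed. In~\cite{EL} this is presented as a consequence of the definition of that space.
It is automatic in all applications treated there, but we show that it can fail in the abstract
setting. It is therefore a tacit assumption of the original proof, and we state it explicitly.

Section~\ref{sec:pre} contains the setting, the theorem and the separation lemma.
The theorem is proved in Section~\ref{sec:existence}.
Section~\ref{sec:closed}, which is not needed for that proof, discusses the closedness property.

\section{Preliminaries and main result}\label{sec:pre}

\subsection{Notation}

We abbreviate $L^1=L^1(\T;\R^m)$ and
$\langle\f V,\Phi\rangle=\int_\T\f V\cdot\Phi\de\f x$.
Matrices carry the Frobenius product $\f A:\f B$ and the corresponding norm.
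The test functions form a closed subspace $\Y$ of $\C^1(\T;\R^m)$ with norm
$\|\Phi\|_\Y=\|\Phi\|_\infty+\|\nabla\Phi\|_\infty$.

Throughout, $\eta\colon\R^m\to[0,\infty]$ is lower semi-continuous and strictly convex on its
domain, with $\eta(\f 0)=0$ and $\eta(\f y)/|\f y|\to\infty$ as $|\f y|\to\infty$.
The total entropy $\E(\f V)=\int_\T\eta(\f V)\de\f x$ is convex on $L^1$ and,
by Fatou's lemma, lower semi-continuous. We set $\dom\E=\{\f V\in L^1\mid\E(\f V)<\infty\}$.

For each $\f z\in\R^m$, the supremum in
$\eta^*(\f z)=\sup_{\f y}[\f z\cdot\f y-\eta(\f y)]$ is attained at exactly one point.
Consequently, $\eta^*\in\C^1(\R^m)$, and this point is $D\eta^*(\f z)$;
see \cite[Thms.~23.5 and 25.1, Cor.~25.5.1]{Rockafellar}.
In particular, $D\eta^*(\f 0)=\f 0$, and
$\eta(D\eta^*(\f z))=\f z\cdot D\eta^*(\f z)-\eta^*(\f z)$ is continuous in $\f z$.
For $\Phi\in\Y$ we write
\[
\f V_\Phi\coloneqq D\eta^*\circ\Phi\in\dom\E .
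\]
Integrating the maximality property of $D\eta^*(\Phi(\f x))$ over $\T$ gives
\begin{equation}\label{eq:subgradient}
\langle\f W-\f V_\Phi,\Phi\rangle\leq\E(\f W)-\E(\f V_\Phi)
\qquad\text{for all }\f W\in L^1 .
\end{equation}

\subsection{Main result}

The state space is
\begin{equation}\label{eq:D}
\D\coloneqq\{\f V\in\dom\E\mid
\f V_{\Phi_n}\rightharpoonup\f V\text{ in }L^1\text{ for some sequence }(\Phi_n)\subset\Y\},
\end{equation}
and we put $\D_c\coloneqq\{\f V\in\D\mid\E(\f V)\leq c\}$.
Note that $\f V_\Phi\in\D$ for all $\Phi\in\Y$.
Together with the above conditions on $\eta$, the following assumptions
are those of \cite[Hypothesis~2.1]{EL}.

\begin{hypothesis}\label{hypo}
The set $\D$ is convex. The flux $\f F$ is Borel measurable and satisfies
$|\f F|\leq C(\eta+1)$ for some $C>0$, and the form
\[
f(\f V,\Phi)\coloneqq\int_\T\f F(\f V):\nabla\Phi\de\f x
\qquad(\f V\in\D,\ \Phi\in\Y)
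\]
obeys the entropy condition
\begin{equation}\label{eq:entropy}
f(\f V_\Phi,\Phi)=0\qquad\text{for all }\Phi\in\Y .
\end{equation}
Moreover, $\K\colon\Y\to[0,\infty)$ is a convex continuous function such that,
for every $\Phi\in\Y$,
\begin{equation}\label{eq:convex}
\f V\mapsto f(\f V,\Phi)+\K(\Phi)\E(\f V)
\end{equation}
is convex, lower semi-continuous and non-negative on $\D\subset L^1$.
\end{hypothesis}

As in \cite[Remark~2.5]{EL}, the state space is understood to have the property that
\begin{equation}\label{eq:closed}
\D_c\text{ is closed in }L^1\text{ for every }c\geq0 ; \tag{C}
\end{equation}
see Remark~\ref{rem:closed} below.

\begin{definition}[Energy-variational solutions, {\cite[Def.~2.2]{EL}}]\label{def:envar}
Let $\f U\in L^\infty(0,T;\D)$ and $E\in\mathrm{BV}([0,T])$ satisfy $\E(\f U)\leq E$ a.e.
Then $(\f U,E)$ is an energy-variational solution to~\eqref{eq:cl} provided that
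\begin{equation}\label{eq:envar}
\big[E-\langle\f U,\Phi\rangle\big]\Big|_s^t
+\int_s^t\Big(\langle\f U,\partial_t\Phi\rangle+f(\f U,\Phi)
+\K(\Phi)\big[\E(\f U)-E\big]\Big)\de\tau\leq0
\end{equation}
for all $\Phi\in\C^1([0,T];\Y)$ and almost all $0<s<t<T$,
and also for $s=0$ with $\f U(0)\coloneqq\f U_0$.
\end{definition}

We prove \cite[Thm.~2.3]{EL} in the following form.

\begin{theorem}[Existence of energy-variational solutions]\label{thm:main}
Assume Hypothesis~\ref{hypo} and~\eqref{eq:closed}.
For every $\f U_0\in\D$ there is an energy-variational solution $(\f U,E)$ to~\eqref{eq:cl}
with $E(0+)=\E(\f U_0)$. In fact, one can take $E\equiv\E(\f U_0)$.
\end{theorem}

\begin{remark}[The closedness property]\label{rem:closed}
In~\cite{EL}, property~\eqref{eq:closed} enters twice: it gives the compactness required in
each time step, and it places the limit of the scheme in $\D$.
It is attributed there to a diagonal argument.
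However, weak sequential closures need not be closed, and Example~\ref{ex} shows
that~\eqref{eq:closed} does not follow from Hypothesis~\ref{hypo}.
Theorem~\ref{thm:main} thus covers every case in which the original proof applies.
Neither proof decides whether the conclusion is always true without~\eqref{eq:closed}.

The property is automatic if $\eta$ is quadratic or if $\Y$ separates the points of $\D$
(Proposition~\ref{prop:closed}), which includes all systems studied in~\cite{EL}.
It is also automatic if one defines $\D$ by the weak closure in place of the weak sequential
closure in~\eqref{eq:D}. Our proof applies verbatim with that definition.
\end{remark}

\subsection{Auxiliary results}

We use two standard facts on weak topologies.
By Mazur's theorem, a closed convex subset of a Banach space is weakly closed, and a convex
lower semi-continuous function on such a set is weakly lower semi-continuous
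\cite[Thm.~3.7, Cor.~3.9]{Brezis}.
By the Dunford--Pettis theorem, a bounded and uniformly integrable family of functions on a
finite measure space is relatively weakly compact in the space of integrable functions
\cite[Thm.~III.2.15]{DU}.
This applies to any family with $\int\eta(\f V)\leq c$, because
$\int_{\{|\f V|>R\}}|\f V|\leq c\sup_{|\f y|>R}|\f y|/\eta(\f y)\to0$ as $R\to\infty$.

The next lemma is Fan's criterion~\cite{Fan} for the solvability of convex inequalities.
We include its short proof.

\begin{lemma}\label{lem:fan}
Let $X$ be a nonempty, convex and weakly compact subset of a Banach space, and let
$\mathfrak J$ be a family of convex, weakly lower semi-continuous functions $X\to\R$.
Suppose that every finite convex combination of members of $\mathfrak J$ has infimum at most $0$.
Then there is $x\in X$ with $\J(x)\leq0$ for all $\J\in\mathfrak J$.
\end{lemma}

\begin{proof}
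Otherwise, the relatively weakly open sets $\{\J>\varepsilon\}$ with $\J\in\mathfrak J$ and
$\varepsilon>0$ cover $X$. By compactness, there are $\J_1,\dots,\J_k\in\mathfrak J$ and
$\varepsilon>0$ with $\max_i\J_i>\varepsilon$ on $X$. Hence the convex sets
\[
Q=(-\infty,\varepsilon]^k,\qquad
M=\{y\in\R^k\mid\exists x\in X\ \forall i:\ y_i\geq\J_i(x)\}
\]
are disjoint, and there is $\lambda\in\R^k\setminus\{0\}$ with
$\lambda\cdot z\leq\lambda\cdot y$ for all $z\in Q$, $y\in M$.
The form of $Q$ forces $\lambda_i\geq0$, so we may assume $\sum_i\lambda_i=1$.
The choice $z=(\varepsilon,\dots,\varepsilon)$ yields $\sum_i\lambda_i\J_i\geq\varepsilon$
on $X$, a contradiction.
\end{proof}

\section{Existence of energy-variational solutions}\label{sec:existence}

Let the assumptions of Theorem~\ref{thm:main} hold, and set $E_0\coloneqq\E(\f U_0)$.
If $E_0=0$, then $\f U_0=\f 0$, and $(\f U,E)\equiv(\f 0,0)$ is a solution.
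So let $E_0>0$, and define
\[
\B\coloneqq\D_{E_0},\qquad
\X\coloneqq\{\f U\in L^1(0,T;L^1)\mid\f U(t)\in\B\text{ for a.a. }t\in(0,T)\}.
\]
The set $\B$ contains $\f U_0$ and is convex, closed and bounded in $L^1$.
With $C_0\coloneqq C(E_0+1)$ we have
\begin{equation}\label{eq:bound}
|f(\f V,\Phi)|\leq C_0\|\Phi\|_\Y\qquad\text{for all }\f V\in\B,\ \Phi\in\Y .
\end{equation}

\subsection{A trajectory for a given test function}

We first find almost maximizers of $\langle\cdot,\Psi\rangle$ on $\B$
for which the flux term vanishes.

\begin{lemma}\label{lem:max}
For every $\Psi\in\Y$ and $\varepsilon>0$ there exists $\f V\in\B$ such that
\[
f(\f V,\Psi)=0\qquad\text{and}\qquad
\langle\f W-\f V,\Psi\rangle\leq\varepsilon\quad\text{for all }\f W\in\B .
\]
\end{lemma}

\begin{proof}
The function $\alpha\mapsto\E(\f V_{\alpha\Psi})+\varepsilon\alpha$ is continuous on
$[0,\infty)$, vanishes at $0$ and tends to $\infty$.
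It therefore takes the value $E_0$ at some $\alpha>0$.
Then $\f V\coloneqq\f V_{\alpha\Psi}$ belongs to $\B$, and
$\alpha f(\f V,\Psi)=f(\f V_{\alpha\Psi},\alpha\Psi)=0$ by~\eqref{eq:entropy}.
For $\f W\in\B$, inequality~\eqref{eq:subgradient} gives
$\alpha\langle\f W-\f V,\Psi\rangle\leq E_0-\E(\f V)=\varepsilon\alpha$.
\end{proof}

Following these states along a time-dependent test function, we can control the
weak form $\Lin$ from~\eqref{eq:L}.

\begin{lemma}\label{lem:path}
If $\Psi\in\C^1([0,T];\Y)$ and $\Psi(T)=0$, then $\inf_{\f U\in\X}\Lin(\f U,\Psi)\leq0$.
\end{lemma}

\begin{proof}
Let $N\in\N$ and $t_n=nT/N$. For $0\leq n<N$, let $\f V^n$ be given by Lemma~\ref{lem:max}
for $\Psi(t_n)$ and $\varepsilon=N^{-2}$.
Define $\f U\in\X$ by $\f U=\f V^n$ on $[t_n,t_{n+1})$, and set $\f V^{-1}\coloneqq\f U_0$.
Since $\Psi(t_N)=0$, we have
\[
\begin{aligned}
\langle\f U_0,\Psi(0)\rangle+\int_0^T\langle\f U,\partial_t\Psi\rangle\de t
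&=\langle\f V^{-1},\Psi(t_0)\rangle
+\sum_{n=0}^{N-1}\langle\f V^n,\Psi(t_{n+1})-\Psi(t_n)\rangle\\
&=\sum_{n=0}^{N-1}\langle\f V^{n-1}-\f V^n,\Psi(t_n)\rangle\leq\frac1N .
\end{aligned}
\]
For $t\in[t_n,t_{n+1})$, the identity $f(\f V^n,\Psi(t_n))=0$ and~\eqref{eq:bound} imply
\[
f(\f U(t),\Psi(t))=f\big(\f V^n,\Psi(t)-\Psi(t_n)\big)
\leq\frac{C_0T}{N}\max_{[0,T]}\|\partial_t\Psi\|_\Y .
\]
Thus $\Lin(\f U,\Psi)\leq\big(1+C_0T^2\max_{[0,T]}\|\partial_t\Psi\|_\Y\big)/N$,
and $N$ is arbitrary.
\end{proof}

\subsection{One trajectory for all test functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:fan} to a time-integrated form of~\eqref{eq:envar}.

\textit{Step 1: The system of inequalities.}
The set $\X$ is nonempty and convex. It is closed in $L^1(0,T;L^1)=L^1(\T\times(0,T);\R^m)$,
since $\B$ is closed and every convergent sequence has a subsequence that converges in $L^1$
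for a.a.~$t$. As $\int_0^T\E(\f U)\de t\leq TE_0$ on $\X$, the theorems of Mazur and
Dunford--Pettis show that $\X$ is weakly compact.

For $\Phi\in\C^1([0,T];\Y)$ and $\phi\in\C^1([0,T])$ with $\phi\geq0$ and $\phi(T)=0$,
define $\J_{\phi,\Phi}\colon\X\to\R$ by
\begin{equation}\label{eq:J}
\J_{\phi,\Phi}(\f U)\coloneqq\Lin(\f U,\phi\Phi)
+\int_0^T\phi\,\K(\Phi)\big[\E(\f U)-E_0\big]\de t .
\end{equation}
Up to a continuous affine function of $\f U$, this equals
$\int_0^T\phi\,[f(\f U,\Phi)+\K(\Phi)\E(\f U)]\de t$.
By the properties of~\eqref{eq:convex} and Fatou's lemma, applied along subsequences that
converge for a.a.~$t$, the functional $\J_{\phi,\Phi}$ is convex and lower semi-continuous.
Hence it is weakly lower semi-continuous.

\textit{Step 2: Solvability.}
The integral in~\eqref{eq:J} is non-positive on $\X$, and $\Lin$ is linear in its second
argument. Every finite convex combination therefore satisfies
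\[
\sum_i\lambda_i\J_{\phi_i,\Phi_i}(\f U)\leq\Lin(\f U,\Psi),
\qquad\text{where }\Psi\coloneqq\sum_i\lambda_i\phi_i\Phi_i .
\]
Its infimum over $\X$ is at most $0$ by Lemma~\ref{lem:path}.
Lemma~\ref{lem:fan} now provides one $\f U\in\X$ with $\J_{\phi,\Phi}(\f U)\leq0$ for all
$(\phi,\Phi)$. By the product rule, this means
\begin{equation}\label{eq:integrated}
\phi(0)\langle\f U_0,\Phi(0)\rangle+\int_0^T\phi'\,\langle\f U,\Phi\rangle\de\tau
+\int_0^T\phi\,r_\Phi\de\tau\leq0 ,
\end{equation}
where $r_\Phi\coloneqq\langle\f U,\partial_t\Phi\rangle+f(\f U,\Phi)+\K(\Phi)[\E(\f U)-E_0]
\in L^\infty(0,T)$.

\textit{Step 3: Pointwise formulation.}
Almost every $t\in(0,T)$ is a Lebesgue point of the Bochner integrable function
$\f U\colon(0,T)\to L^1$, see \cite[Thm.~II.2.9]{DU}, and hence of
$\langle\f U,\Phi\rangle$ for every $\Phi\in\C^1([0,T];\Y)$.
Let $s<t$ be two such points.
Fix a non-decreasing $\theta\in\C^1(\R)$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on
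$[1,\infty)$. In~\eqref{eq:integrated} we choose
\[
\phi(\tau)=\theta\Big(\frac{\tau-s}{h}\Big)-\theta\Big(\frac{\tau-t}{h}\Big),
\qquad0<h<T-t,
\]
and let $h\to0$ to obtain
\[
\langle\f U(s),\Phi(s)\rangle-\langle\f U(t),\Phi(t)\rangle+\int_s^tr_\Phi\de\tau\leq0 .
\]
The choice $\phi(\tau)=1-\theta((\tau-t)/h)$ gives the same inequality for $s=0$ with
$\f U(0)=\f U_0$. This is~\eqref{eq:envar} for $E\equiv E_0$.
Finally, $\f U\in\X$ implies $\f U\in L^\infty(0,T;\D)$ and $\E(\f U)\leq E$ a.e.
\end{proof}

\begin{remark}[Assumptions on the regularity weight]
The convexity of $\K$ was not used, because the term containing $\K$ is simply dropped in
Step~2. The non-negativity of~\eqref{eq:convex} is not needed either,
since~\eqref{eq:bound} supplies a lower bound for Fatou's lemma.
\end{remark}

\section{Closedness of the state space}\label{sec:closed}

It remains to justify the statements of Remark~\ref{rem:closed}.
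The first case below covers ideal magnetohydrodynamics and the incompressible Euler equations.
The second covers the compressible Euler equations, for which $\Y=\C^1(\T;\R^m)$.

\begin{proposition}\label{prop:closed}
Property~\eqref{eq:closed} holds in each of the following cases:
\begin{enumerate}[label=\roman*.]
\item The entropy $\eta$ is a quadratic form.
\item Any $\f V,\f W\in\D$ with $\langle\f V-\f W,\Phi\rangle=0$ for all $\Phi\in\Y$ coincide.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, the functions $\f V_\Phi$ form a linear space.
By Mazur's theorem, $\D_c$ is the intersection of its norm closure with the closed set
$\{\E\leq c\}$.

In the second case, let $S$ be the weak closure of
$\{\f V_\Phi\mid\Phi\in\Y,\ \E(\f V_\Phi)\leq c\}$.
As a weakly compact subset of the separable space $L^1$, the set $S$ is weakly metrizable
\cite[Thm.~V.6.3]{DS}. Hence $S\subset\D_c$, and it suffices to show that every
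$\f W\in\D_c$ lies in $S$.
Let $(\Psi_j)$ be a dense sequence in $\Y$. For $n\in\N$, choose a minimizer $a\in\R^n$ of the
coercive $\C^1$ function
\[
a\mapsto\int_\T\eta^*(\Phi_a)\de\f x-\langle\f W,\Phi_a\rangle+\frac{|a|^2}{2n},
\qquad\Phi_a\coloneqq\sum_{j=1}^na_j\Psi_j ,
\]
and set $\f W_n\coloneqq\f V_{\Phi_a}$.
Then $\langle\f W-\f W_n,\Psi_j\rangle=a_j/n$ for $j\leq n$, and~\eqref{eq:subgradient} yields
\[
|a|^2/n=\langle\f W-\f W_n,\Phi_a\rangle\leq c-\E(\f W_n).
\]
Thus $\f W_n\in S$ and $|\langle\f W-\f W_n,\Psi_j\rangle|\leq\sqrt{c/n}$ for $j\leq n$.
A subsequence of $(\f W_n)$ converges weakly to some $\f V\in S$, and
$\langle\f W-\f V,\Psi_j\rangle=0$ for all $j$. By assumption, $\f W=\f V\in S$.
\end{proof}

\begin{example}[Hypothesis~\ref{hypo} does not imply~\eqref{eq:closed}]\label{ex}
Let $d=1$, $m=2$, $\Y=\C^1(\mathbb T^1)\times\{0\}$, $\f F=0$ and $\K=0$,
and let $\eta$ be the convex conjugate of
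\[
\eta^*(\f z)=\tfrac12|\f z|^2+\tfrac34|z_1+z_2|^{4/3}.
\]
Then $0\leq\eta(\f y)\leq\frac12|\f y|^2$, and $\eta$ grows quadratically,
so $\dom\E=L^2\times L^2$. Since $\eta^*$ is differentiable, $\eta$ is strictly convex
\cite[Thm.~26.3]{Rockafellar}.
For $\Phi=(\sigma^3,0)\in\Y$ we have $\f V_\Phi=(\sigma^3+\sigma,\sigma)$.
We claim that $\D=L^2\times L^3$.

If $(\sigma_n^3+\sigma_n,\sigma_n)\rightharpoonup(u,w)$ in $L^1$, then $(\sigma_n)$ is bounded
in $L^3$, so $w\in L^3$. Conversely, let $(u,w)\in L^2\times L^3$, and let $a(x)$ be the
largest real root of
\[
2a^3+6w(x)a^2=v(x),\qquad v\coloneqq u-w-w^3\in L^1 .
\]
Then $a$ is measurable and $|a|\leq6|w|+|v|^{1/3}$, so $a\in L^3$.
Let $g$ be $1$-periodic with $g=2$ on $[0,\frac13)$ and $g=-1$ on $[\frac13,1)$.
The mean values of $g$, $g^2$, $g^3$ are $0$, $2$, $2$.
By the Riemann--Lebesgue lemma, the functions $\sigma_n(x)=w(x)+a(x)g(nx)$ satisfy
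\[
\sigma_n\rightharpoonup w,\qquad
\sigma_n^3\rightharpoonup w^3+6wa^2+2a^3=u-w\qquad\text{in }L^1 .
\]
These limits do not change if $\sigma_n$ is replaced by a smooth function at $L^3$-distance at
most $1/n$. Hence $(u,w)\in\D$, which proves the claim.

In particular, $\D$ is convex and Hypothesis~\ref{hypo} holds.
Given $c>0$, choose $w\in L^2\setminus L^3$ with $\frac12\|w\|_{L^2}^2\leq c$,
and let $w_k$ be its truncation at height $k$.
Then $(0,w_k)\in\D_c$ converges in $L^1$ to $(0,w)\notin\D$, so~\eqref{eq:closed} fails.
\end{example}

\end{document}
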